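\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title{On the $1$-Intersection Colouring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $1$-intersection graph $H^{[1]}$ of a hypergraph $H$ has the edges of $H$ as its vertices, two of them being adjacent when they share exactly one vertex.
A greedy argument gives $\chi(H)\leq \chi(H^{[1]})+1$.
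In a 2017 paper, Gy\'{a}rf\'{a}s, Riasanovsky, and Sherman-Bennett asked whether $\chi(H)\leq \chi(H^{[1]})$ whenever $H$ is $r$-uniform, $r\geq 3$, and $\chi(H^{[1]})\geq 2$.
They proved this for $r=3$, and Bl\'{a}zsik and Lemons proved it for $\chi(H^{[1]})\in\{2,4\}$.

We show that the answer is no.
For every even $r\geq 4$ and every odd $k\geq 3$ we construct an $r$-uniform hypergraph with $\chi(H^{[1]})=k$ and $\chi(H)=k+1$.

We also prove that, once $k=\chi(H^{[1]})$ is large in terms of $r$, these are the only parities for which the inequality can fail.
In particular, for hypergraphs of any fixed rank, we confirm for all large even $k$ the conjecture of Bl\'{a}zsik and Lemons that $\chi(H^{[1]})=k$ implies $\chi(H)\leq k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A colouring of the vertices of a hypergraph $H$ is \emph{proper} if no edge is monochromatic, and $\chi(H)$ is the least number of colours in a proper colouring.
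A well known exercise of Lov\'{a}sz \cite[Problem~13.33]{lovasz} states that $\chi(H)\leq 2$ if no two edges of $H$ have exactly one common vertex.
To measure how far $H$ is from satisfying this hypothesis, one defines the \emph{$1$-intersection graph} $H^{[1]}$.
Its vertex set is $E(H)$, and $e$ is adjacent to $f$ when $|e\cap f|=1$.

The solution of the exercise extends to give
\begin{equation}\label{eq: greedy}
    \chi(H)\leq \chi(H^{[1]})+1.
\end{equation}
Indeed, colour the vertices one at a time.
Two edges which forbid different colours at the current vertex meet only in that vertex, so at most $\chi(H^{[1]})$ colours are forbidden.

When $H$ is a graph, $\chi(H^{[1]})$ is its chromatic index.
Brooks' theorem \cite{brooks} then shows that the complete graphs of even order are the only connected graphs with an edge that attain equality in \eqref{eq: greedy}.
While studying chromatic Ramsey numbers, Gy\'{a}rf\'{a}s, Riasanovsky, and Sherman-Bennett \cite[Question~12]{grs} asked whether such exceptions disappear when the edges are larger.

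\begin{question}\label{question: main}
    Let $r\geq 3$ and $k\geq 2$. Does every $r$-uniform hypergraph $H$ with $\chi(H^{[1]})\leq k$ satisfy $\chi(H)\leq k$?
\end{question}

They showed that the answer is yes for $r=3$.
Keszegh \cite{keszegh} repeated the question, and suggested that it might be enough for all edges to have size at least $3$.
Bl\'{a}zsik and Lemons \cite{blazsik} then gave a positive answer for $k=2$ and $k=4$, with no assumption of uniformity.
They asked whether any counterexample has all of its edges of size at least $3$, and they made the following conjecture.

\begin{conjecture}\label{conjecture: even}
    If $k\geq 2$ is even and $H$ is a hypergraph with $\chi(H^{[1]})=k$, then $\chi(H)\leq k$.
\end{conjecture}

To our knowledge, Question~\ref{question: main} has not been answered for any pair $(r,k)$ with $r\geq 4$ and $k\notin\{2,4\}$.

\subsection{Our Results}

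Our first theorem gives a negative answer to Question~\ref{question: main}.
It also supplies the hypergraphs asked for by Bl\'{a}zsik and Lemons.

\begin{theorem}\label{Thm: Construction}
    For every even $r\geq 4$ and every odd $k\geq 3$, there exists an $r$-uniform hypergraph $H$ with
    \[
    \chi(H^{[1]})=k \hspace{1cm}\text{and}\hspace{1cm} \chi(H)=k+1.
    \]
\end{theorem}

The construction is short and explicit, and for $r=4$ and $k=3$ it has $40$ vertices.
It relies on the parity of $r$ as well as the parity of $k$.
Most of the paper is spent proving that, for large $k$, neither condition can be dropped.

\begin{theorem}\label{Thm: Upper}
    For every integer $r\geq 2$ there exists an integer $k_0(r)$ such that the following holds for all $k\geq k_0(r)$.
    Let $H$ be a hypergraph whose edges have size at most $r$, and suppose that $\chi(H^{[1]})\leq k$.
    If $k$ is even, or if every edge of $H$ has odd size, then $\chi(H)\leq k$.
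\end{theorem}

Our proof gives $k_0(r)=r^{O(r)}$.
Thus Conjecture~\ref{conjecture: even} holds whenever $k$ is large compared to the sizes of the edges, although we do not prove the conjecture in full.
Together, the two theorems decide Question~\ref{question: main} for all but finitely many $k$ in each uniformity.

\begin{corollary}\label{Coro: Dichotomy}
    Let $r\geq 3$ and $k\geq k_0(r)$.
    The answer to Question~\ref{question: main} is no if and only if $r$ is even and $k$ is odd.
\end{corollary}

Our results can also be stated in the language of \cite{grs}.
Let $S_2^r$ consist of two edges of size $r$ with exactly one common vertex.
The \emph{chromatic Ramsey number} $\chi(S_2^r,k)$ is the least $q$ such that every $k$-edge-colouring of every $r$-uniform hypergraph with chromatic number at least $q$ contains a monochromatic $S_2^r$.
An edge-colouring of $H$ avoids a monochromatic $S_2^r$ precisely when it is a proper colouring of $H^{[1]}$.
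Hence \eqref{eq: greedy} and the two theorems give the following, where for even $k$ the lower bound is Theorem~\ref{Thm: Construction} applied to $k-1$.

\begin{corollary}\label{Coro: Ramsey}
    Let $r\geq 4$ be even.
    Then $\chi(S_2^r,k)=k+2$ for all odd $k\geq 3$, and $\chi(S_2^r,k)=k+1$ for all even $k\geq k_0(r)$.
\end{corollary}

Theorem~\ref{Thm: Construction} is proved in Section~\ref{sec: construction}.
In Section~\ref{sec: reduction} we reduce Theorem~\ref{Thm: Upper} to a statement about set systems of bounded degree, whose sets of size two form a union of $k$ matchings.
Section~\ref{sec: blocks} describes the blocks of this graph in a smallest counterexample, and Section~\ref{sec: colouring} uses that description to find a colouring.
Open problems are collected in Section~\ref{sec: future}.

\subsection{Notation and preliminaries}

All graphs and hypergraphs are finite, graphs are simple, and every edge of a hypergraph has size at least $2$.
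We write $[k]$ for $\{1,\dots,k\}$.
A \emph{block} of a graph is a maximal $2$-connected subgraph or a bridge.
A \emph{pair} is a set of size two.
A family of sets is an \emph{antichain} if no member contains another.

We call a family $\cF$ of non-empty sets \emph{clean} if $|e\cap f|\neq 1$ for all $e,f\in\cF$.
Here $e=f$ is allowed, so the members of a clean family have size at least $2$.
Thus $\chi(H^{[1]})\leq k$ if and only if $E(H)$ can be partitioned into $k$ clean families, some of which may be empty.

We need three known results.
A \emph{sunflower} with \emph{core} $f$ is a family of distinct sets, any two of which have intersection exactly $f$.
The first result is usually stated for sets of size exactly $r$, and the form below follows by padding each set with new elements of its own.

\begin{theorem}[Erd\H{o}s and Rado \cite{erdosrado}]\label{Thm: Sunflower}
    Every family of more than $r!\,r^r$ sets, each of size at most $r$, contains a sunflower with $r+1$ members.
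\end{theorem}

The second result concerns sliding puzzles.
Distinct tokens are placed on all but one of the vertices of a graph, and a \emph{slide} moves a token along an edge to the unoccupied vertex.

\begin{theorem}[Wilson \cite{wilson}]\label{Thm: Wilson}
    Let $B$ be a $2$-connected graph with at least $8$ vertices which is not a cycle, and let $v$ be the unoccupied vertex.
    Every even permutation of the tokens can be realized by a sequence of slides after which $v$ is again unoccupied.
\end{theorem}

The third is the lopsided form of the Lov\'{a}sz Local Lemma; see also \cite[Chapter~5]{alonspencer}.

\begin{theorem}[Erd\H{o}s and Spencer \cite{erdosspencer}]\label{Thm: LLL}
    Let $\cA$ be a finite collection of events.
    For each $A\in\cA$ let $\Gamma(A)\subseteq \cA\setminus\{A\}$ and $0\leq x_A<1$.
    Suppose that
    \[
    \Pr(A\mid \text{no event in $\cS$ occurs})\leq x_A\prod_{A'\in\Gamma(A)}(1-x_{A'})
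    \]
    for all $A\in\cA$ and all $\cS\subseteq \cA\setminus(\Gamma(A)\cup\{A\})$ for which the left side is defined.
    Then with positive probability no event in $\cA$ occurs.
\end{theorem}

\section{Constructing $H^{(r)}_k$}
\label{sec: construction}

Let $r=2s\geq 4$ and let $k\geq 3$ be odd.
As $k+1$ is even, the edges of $K_{k+1}$ can be partitioned into perfect matchings $M_1,\dots,M_k$.
Take $k^2(s-1)+1$ disjoint copies of $K_{k+1}$, each with this partition.

The vertices of $H^{(r)}_k$ are the vertices of these copies.
For $a\in[k]$, let $\cF_a$ consist of all sets $p_1\cup\dots\cup p_s$, where $p_1,\dots,p_s$ are pairs from $s$ different copies and each belongs to the matching $M_a$ of its copy.
The edge set of $H^{(r)}_k$ is $\cF_1\cup\dots\cup\cF_k$.

\begin{proof}[Proof of Theorem~\ref{Thm: Construction}]
    Let $H=H^{(r)}_k$, which is $r$-uniform.
    The members of $\cF_a$ are unions of pairs from a single matching, so any two of them share an even number of vertices.
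    Hence each $\cF_a$ is clean, and $\chi(H^{[1]})\leq k$.

    Consider any assignment of colours from $[k]$ to $V(H)$.
    Each copy of $K_{k+1}$ contains a monochromatic pair.
    Choose one such pair in each copy, and label the copy $(a,i)$ if this pair belongs to $M_a$ and has colour $i$.
    There are only $k^2$ labels, so some $s$ copies have the same label $(a,i)$.
    The union of their chosen pairs is a monochromatic member of $\cF_a$.
    Therefore $\chi(H)\geq k+1$, and \eqref{eq: greedy} gives
    \[
    k+1\leq \chi(H)\leq \chi(H^{[1]})+1\leq k+1. \qedhere
    \]
\end{proof}

\section{Reducing to Bounded Degree}
\label{sec: reduction}

In the next three sections we prove Theorem~\ref{Thm: Upper}.
Fix $r\geq 2$, set
\[
d=r!\,r^r, \hspace{1cm} m=4dr, \hspace{1cm} k_0(r)=512\,m^2d,
\]
and fix $k\geq k_0(r)$.
Observe that $d\geq 8$ and $m\geq 64$.

A vertex may lie in arbitrarily many members of a clean family.
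We remove this difficulty with the $\Delta$-system method, in the style of Deza, Erd\H{o}s, and Frankl \cite{deza}.

\begin{lemma}\label{Lemma: Kernels}
    Let $\cF$ be a family of non-empty subsets of a finite set $V$, each of size at most $r$.
    There exists an antichain $\cK$ of non-empty sets such that
    \begin{enumerate}[(i)]
        \item every member of $\cF$ contains a member of $\cK$, and every member of $\cK$ is contained in a member of $\cF$, and
        \item every vertex lies in at most $d$ members of $\cK$, and
        \item if $S\subseteq V$ has size at most $r$ and $|S\cap e|\neq 1$ for all $e\in\cF$, then $|S\cap f|\neq 1$ for all $f\in\cK$.
    \end{enumerate}
    Moreover, if $\cF$ is clean, then so is $\cF\cup\cK$.
\end{lemma}

\begin{proof}
    Let $\cF^*$ be the family of non-empty sets $f$ with the following property: for every $S\subseteq V$ with $|S|\leq r$, there exists $e\in\cF$ with $f\subseteq e$ and $e\cap S=f\cap S$.
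    Then $\cF\subseteq\cF^*$.
    Let $\cK$ consist of the minimal members of $\cF^*$.
    Properties (i) and (iii) follow from the definition.

    Suppose that a vertex $v$ lies in more than $d$ members of $\cK$.
    By Theorem~\ref{Thm: Sunflower}, some $r+1$ of these, say $f_0,\dots,f_r$, form a sunflower.
    Its core $f$ contains $v$.
    If $|S|\leq r$, then $S$ misses one of the disjoint sets $f_j\setminus f$, and so $f_j\cap S=f\cap S$ for this $j$.
    It follows that $f\in\cF^*$.
    But $f$ is a proper subset of some $f_j$, contrary to the minimality of $f_j$.
    This proves (ii).

    Finally, let $\cF$ be clean.
    Applying (iii) to the sets $S\in\cF$ shows that no member of $\cF$ meets a member of $\cK$ in exactly one vertex.
    We may therefore apply (iii) to the sets $S\in\cK$ as well, and so $\cF\cup\cK$ is clean.
\end{proof}

For odd $k$ we will need some further constraints, which concern only the colour $1$.
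A \emph{system} on a finite set $V$ consists of families $\cK_1,\dots,\cK_k,\cR$ of non-empty subsets of $V$ such that
\begin{enumerate}
    \item[(S1)] all members have size at most $r$, and each vertex lies in at most $d$ members of each family, and
    \item[(S2)] each $\cK_a$ is a clean antichain, and
    \item[(S3)] no member of $\cR$ contains a member of $\cK_1$, or meets a member of $\cK_1$ in exactly one vertex, and
    \item[(S4)] if $k$ is even, then $\cR=\emptyset$.
\end{enumerate}
From (S2) and (S3) we obtain the following fact, which is used repeatedly.
\begin{enumerate}
    \item[(P)] A pair in $\cK_a$ is disjoint from all other members of $\cK_a$. If $a=1$, it is also disjoint from all members of $\cR$.
\end{enumerate}
In particular, the pairs in $\cK_a$ form a matching, which from now on is denoted by $M_a$.
The \emph{graph of the system} has vertex set $V$ and edge set $M_1\cup\dots\cup M_k$, so its maximum degree is at most $k$.
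A colouring of $V$, or of part of $V$, with colours from $[k]$ is \emph{good} if no member of any $\cK_a$ has all its vertices in one colour, and no member of $\cR$ has all its vertices in colour $1$.

The following Brooks-type theorem is proved in Sections~\ref{sec: blocks} and~\ref{sec: colouring}.

\begin{theorem}\label{Thm: Technical}
    If the graph of a system does not contain $K_{k+1}$, then the system has a good colouring of all its vertices.
\end{theorem}

We first show that it implies our upper bound.

\begin{proof}[Proof of Theorem~\ref{Thm: Upper}]
    Partition $E(H)$ into clean families $\cF_1,\dots,\cF_k$, and let $\cK_a$ be obtained from $\cF_a$ by Lemma~\ref{Lemma: Kernels}.
    Then $\cK_1,\dots,\cK_k,\emptyset$ is a system on $V(H)$.
    Let $G$ be its graph.

\medskip
\noindent\underline{Case 1:} $k$ is even.
\medskip

    A matching contains at most $k/2$ edges of $K_{k+1}$, and $k\cdot k/2<\binom{k+1}{2}$.
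    Hence $G$ does not contain $K_{k+1}$, and Theorem~\ref{Thm: Technical} provides a good colouring.
    Every edge of $H$ contains a member of some $\cK_a$, so this is a proper $k$-colouring of $H$.

\medskip
\noindent\underline{Case 2:} $k$ is odd, and every edge of $H$ has odd size.
\medskip

    Let $U$ be the set of vertices which lie in a copy of $K_{k+1}$ in $G$.
    The $k$ edges of such a copy at any one of its vertices belong to $k$ different matchings.
    So each copy is a component of $G$, its edges are partitioned by $M_1,\dots,M_k$, and each $M_a$ restricts to a perfect matching of it.
    By (P), every member of $\cK_a$ which meets $U$ is an edge of one of the copies.
    Let $\cK_a'$ consist of the members of $\cK_a$ that are disjoint from $U$.

    Since $\cF_1\cup\cK_1$ is clean, each $e\in\cF_1$ meets $U$ in a union of pairs from $M_1$.
    As $|e|$ is odd, $e\setminus U$ is non-empty.
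    We may therefore apply Lemma~\ref{Lemma: Kernels} to
    \[
    \cR_0=\{e\setminus U : e\in\cF_1 \text{ and } e\setminus U \text{ contains no member of } \cK_1'\}.
    \]
    Let $\cR$ be the resulting antichain.
    No member of $\cR_0$ contains a member of $\cK_1'$ or meets one in exactly one vertex.
    By parts (i) and (iii) of the lemma, the same is true of $\cR$.
    Thus $\cK_1',\dots,\cK_k',\cR$ is a system on $V(H)\setminus U$.
    Its graph is $G-U$, so it has a good colouring by Theorem~\ref{Thm: Technical}.

    Extend this colouring to $U$ as follows.
    In each copy of $K_{k+1}$, give colour $1$ to both vertices of one pair from $M_1$, and give the colours $2,\dots,k$ to the other $k-1$ vertices, one each.
    These pairs are the only monochromatic members of $\cK_1$, and no other $\cK_a$ has a monochromatic member.
    So if an edge $e$ of $H$ is monochromatic, then $e\in\cF_1$, its colour is $1$, and it contains no member of $\cK_1'$.
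    But then $e\setminus U\in\cR_0$, and so some member of $\cR$ has all its vertices in colour $1$.
    This is impossible in a good colouring.
    Hence $\chi(H)\leq k$.
\end{proof}

\section{Blocks of a Smallest Counterexample}
\label{sec: blocks}

Suppose that Theorem~\ref{Thm: Technical} is false.
In this section and the next, $\cK_1,\dots,\cK_k,\cR$ is a counterexample on a set $V$ with $|V|$ least possible, and $G$ is its graph.
We study $G$ by moving a single uncoloured vertex along its edges.
This idea goes back to Gallai's work on the low-degree vertices of critical graphs \cite{gallai}.

A \emph{state} with \emph{hole} $v$ is a good colouring of $V\setminus\{v\}$.
Deleting $v$, along with all sets containing it, leaves a system whose graph is $G-v$.
So every vertex is the hole of some state.

Fix a state with hole $v$, and let $a,i\in[k]$.
We say that class $a$ \emph{forbids} colour $i$, with \emph{witness} $f$, if $v\in f$, every vertex of $f\setminus\{v\}$ has colour $i$, and either $f\in\cK_a$, or $a=i=1$ and $f\in\cR$.
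In the last case $f=\{v\}$ is allowed.

\begin{lemma}\label{Lemma: States}
    In any state, each class forbids exactly one colour, and each colour is forbidden by exactly one class.
    Furthermore, if $u$ is a neighbour in $G$ of the hole $v$, then moving the colour of $u$ to $v$ produces a state with hole $u$.
\end{lemma}

\begin{proof}
    Suppose that one class forbids two different colours.
    The two witnesses meet only in $v$, and the witness of a colour other than $1$ belongs to $\cK_a$, where $a$ is the class.
    This contradicts (S2) or (S3).
    So each class forbids at most one colour.
    All $k$ colours are forbidden, as otherwise the state extends to a good colouring of $V$.
    The first statement follows.

    Let $uv\in M_a$ and let $i$ be the colour of $u$.
    Then $a$ is the only class forbidding $i$, and by (P) the only witness is $\{u,v\}$.
    Hence, after $u$ is uncoloured, giving colour $i$ to $v$ keeps the colouring good.
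\end{proof}

\begin{lemma}\label{Lemma: Blocks}
    Every block of $G$ is a complete graph, is a cycle, or has at most $2dr+2$ vertices.
\end{lemma}

\begin{proof}
    Suppose that $B$ is a block with $n\geq 2dr+3$ vertices which is neither complete nor a cycle.
    Choose non-adjacent vertices $v$ and $y$ of $B$, and a state $c$ with hole $v$.
    By a \emph{rearrangement} we mean a colouring obtained from $c$ by moving the colours on $B-v$ according to an even permutation of its vertices.
    Lemma~\ref{Lemma: States} and Theorem~\ref{Thm: Wilson} imply that every rearrangement is a state with hole $v$.
    Note that an even permutation of $n-1$ objects can be prescribed arbitrarily on up to $n-3$ of them.

    The vertices of $B-v$ have distinct colours.
    Otherwise some rearrangement gives the same colour to two neighbours of $v$ in $B$, and then two classes forbid this colour.

    Let $i=c(y)$, and let $a$ be the class which forbids $i$ in $c$.
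    No neighbour of $v$ in $B$ has colour $i$, so $M_a$ does not join $v$ to a vertex of $B$.
    Let $N$ be the set of vertices other than $v$ which lie with $v$ in a member of $\cK_a\cup\cR$, and let
    \[
    Q=\{1\}\cup\{c(z): z\in N\setminus V(B)\}.
    \]
    Then $|N|\leq 2dr\leq n-3$, and $|Q|+|N\cap V(B)|\leq |N|+1<n-1$.
    Since $n-1$ distinct colours appear on $B-v$, there is a rearrangement $c'$ in which no vertex of $N\cap V(B)$ has a colour in $Q$.

    In the state $c'$, class $a$ forbids some colour $j$, with a witness $f$.
    Suppose that $f$ contains a vertex $z$ of $B-v$.
    Then $j\notin Q$.
    Thus $j\neq 1$, which gives $f\in\cK_a$, and $f$ has no vertex outside $B$.
    The colours on $B-v$ are distinct, so $f=\{v,z\}$.
    But $M_a$ does not join $v$ to a vertex of $B$.

    Therefore $f\cap V(B)=\{v\}$, and so class $a$ forbids $j$ in every rearrangement.
    As $c$ is itself a rearrangement, $j=i$.
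    Now take a rearrangement in which a neighbour $u$ of $v$ in $B$ has colour $i$.
    Then $i$ is forbidden by class $a$, and also by a class whose matching contains $uv$.
    These classes are different, contradicting Lemma~\ref{Lemma: States}.
\end{proof}

\section{Colouring a Smallest Counterexample}
\label{sec: colouring}

Our plan is to divide the colours into many small palettes, and to assign a palette to each vertex.
We will do so in such a way that every member of a family $\cK_a$ with at least three vertices receives two different palettes, while every complete block of $G$ is spread evenly over the palettes.
Lemma~\ref{Lemma: Blocks} then lets us colour $G$ one block at a time.

The assignment comes from the next lemma.
It is a hypergraph relative of Alon's theorem on the strong chromatic number \cite{alon}, and its proof is the switching argument of Erd\H{o}s and Spencer \cite{erdosspencer}.

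\begin{lemma}\label{Lemma: Split}
    Let $t\geq 5$.
    Let a finite set $X$ be partitioned into cells, and let each cell $C$ be given a set $P_C\subseteq[t]$ with $|P_C|\geq\max\{|C|,t/2\}$.
    Let $\cW$ be a family of subsets of $X$, each of size at least $2$, such that for all $v\in X$,
    \begin{equation}\label{eq: sparse}
        \sum_{e\in\cW:\ v\in e}\Big(\frac{4}{t}\Big)^{|e|-1}\leq \frac{1}{16}.
    \end{equation}
    Then there exists $\gamma:X\rightarrow[t]$ which maps each cell $C$ injectively into $P_C$, and which is not constant on any member of $\cW$.
\end{lemma}

\begin{proof}
    By adding new vertices to the cells, we may assume that $|C|=|P_C|$ for every cell $C$.
    We may also discard those members of $\cW$ which have two vertices in one cell.
    Define $\gamma$ by choosing a uniformly random bijection $C\rightarrow P_C$ for each cell, independently.

    For $e\in\cW$ and $i\in[t]$, let $A(e,i)$ be the event that $\gamma$ has the constant value $i$ on $e$, and set $x_{A(e,i)}=(4/t)^{|e|}$.
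    Let $\Gamma(A(e,i))$ consist of the other events $A(f,j)$ for which either $f$ meets $e$, or $j=i$ and some cell meets both $e$ and $f$.

    Fix $A=A(e,i)$ and $v\in e$.
    By \eqref{eq: sparse}, the events $A(f,j)$ with $v\in f$ have total $x$-value at most $t\cdot\frac{4}{t}\cdot\frac{1}{16}=\frac14$.
    The cell of $v$ has at most $t$ vertices, so the same bound holds for the events $A(f,i)$ with $f$ meeting this cell.
    Thus $\Gamma(A)$ is covered by $|e|$ collections of events, each of total $x$-value at most $\frac12$, and
    \[
    x_A\prod_{A'\in\Gamma(A)}(1-x_{A'})\geq \Big(\frac{4}{t}\Big)^{|e|}2^{-|e|}=\Big(\frac{2}{t}\Big)^{|e|}.
    \]

    Let $\cS$ be a collection of events outside $\Gamma(A)\cup\{A\}$, and let $\Omega$ be the set of outcomes in which no event of $\cS$ occurs.
    Take $\gamma\in\Omega\cap A$, and for each $v\in e$ take a value $i_v\in P_{C(v)}$, where $C(v)$ is the cell of $v$.
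    Form $\gamma'$ by exchanging the values $i$ and $i_v$ on $C(v)$, for every $v\in e$.
    A vertex whose value changes either belongs to $e$, or lies in a cell meeting $e$ and has new value $i$.
    So no event of $\cS$ is created, and $\gamma'\in\Omega$.
    Moreover, $\gamma'$ determines the values $i_v=\gamma'(v)$, and hence it determines $\gamma$.
    It follows that $|\Omega\cap A|\,(t/2)^{|e|}\leq|\Omega|$, that is, $\Pr(A\mid\Omega)\leq(2/t)^{|e|}$ whenever $\Omega\neq\emptyset$.
    Theorem~\ref{Thm: LLL} now gives the required map.
\end{proof}

We can now rule out the counterexample fixed in Section~\ref{sec: blocks}.

\begin{proof}[Proof of Theorem~\ref{Thm: Technical}]
    Let $t=\lceil k/m\rceil$, so that $t\geq 512md$ and $0\leq mt-k<m$.
    Write the colours of $[k]$ in an array with $m$ rows and $t$ columns, leaving at most one position empty in each row and in each column.
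    The colours in column $j$ form \emph{palette} $j$.
    Each palette contains at least $m-2$ colours other than $1$, and each row contains at least $t-2\geq t/2$ colours other than $1$.

    Choose a root in each component of $G$.
    The \emph{top} of a block is its vertex nearest to the root.
    Each vertex which is not a root is a non-top vertex of exactly one block.

    Call a complete block \emph{small} if it has at most $3t+1$ vertices, \emph{large} if it has more than $(m-3)t$ vertices, and \emph{medium} otherwise.
    A vertex of a large block has at most $k-(m-3)t\leq 3t$ neighbours outside that block.
    So a large block is disjoint from all medium blocks and all other large blocks.
    Since $G$ does not contain $K_{k+1}$, a large block $B$ has at most $k$ vertices.
    The colours \emph{usable} on $B$ are all of $[k]$ if $B$ has exactly $k$ vertices, and all colours other than $1$ if it has fewer.

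    Partition $V$ into cells as follows.
    \begin{itemize}
        \item For a large block $B$, let $P_\ell$ be the set of columns in which row $\ell$ has a colour usable on $B$.
        Divide $V(B)$ into cells $C_1,\dots,C_m$, possibly empty, with $|C_\ell|\leq|P_\ell|$, and let $P_{C_\ell}=P_\ell$.
        \item For a medium block, divide its non-top vertices into at most $m-3$ cells $C$ of size at most $t$, and let $P_C=[t]$.
        \item Every other vertex forms a cell $C$ by itself, with $P_C=[t]$.
    \end{itemize}
    Let $\cW$ consist of the members of $\cK_1,\dots,\cK_k$ of size at least $3$, together with all sets of $m-1$ vertices contained in a small block.

\medskip
\noindent\underline{Claim:} The family $\cW$ satisfies \eqref{eq: sparse}.
\medskip

    Let $v\in V$.
    By (S1), the members of the first kind contribute at most
    \[
    kd\Big(\frac4t\Big)^2\leq\frac{16md}{t}\leq\frac{1}{32}.
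    \]
    Let $n_1+1,\dots,n_p+1$ be the orders of the small blocks containing $v$.
    Each $n_j$ is at most $3t$, and $\sum_j n_j\leq k\leq mt$.
    So the members of the second kind contribute at most
    \[
    \sum_{j=1}^p\binom{n_j}{m-2}\Big(\frac4t\Big)^{m-2}
    \leq \frac{mt\,(3t)^{m-3}}{(m-2)!}\Big(\frac4t\Big)^{m-2}
    =\frac{m}{3}\cdot\frac{12^{m-2}}{(m-2)!}<\frac{1}{32}.
    \]
    The last step uses $m\geq 64$, which gives $(m-2)!\geq 22^{m-2}$.
    \hfill$\diamond$
\medskip

    Let $\gamma:V\rightarrow[t]$ be given by Lemma~\ref{Lemma: Split}, and assign palette $\gamma(v)$ to each vertex $v$.
    This assignment has the following two properties.
    \begin{enumerate}[(a)]
        \item If $B$ is a large block, then the number of vertices of $B$ with any given palette is at most the number of colours in that palette which are usable on $B$.
        \item If $B$ is any other block, then each vertex of $B$ shares its palette with at most $m-3$ of its neighbours in $B$.
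    \end{enumerate}
    Property (a) holds by the choice of the sets $P_\ell$.
    For (b), a small block has at most $m-2$ vertices with any one palette, by the definition of $\cW$.
    The same is true of a medium block, which consists of its top and at most $m-3$ cells.
    By Lemma~\ref{Lemma: Blocks}, a block which is not complete is a cycle or has at most $2dr+2\leq m-2$ vertices, so it also satisfies (b).

    We now colour each vertex from its palette.
    Give each root a colour other than $1$, and then treat the blocks in order of the distance from their tops to the root.
    When a block $B$ is reached, its top is its only coloured vertex.
    If $B$ is not large, then by (b) we can greedily extend the colouring to a proper colouring of $B$ without giving colour $1$ to a new vertex.

    Suppose that $B$ is large.
    Its top lies in no other large block, so it does not have colour $1$.
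    By (a), we can extend the colouring so that the vertices of $B$ have distinct usable colours.
    Colour $1$ is used only if $B$ has exactly $k$ vertices.
    In that case equality holds in (a) for every palette, so the palette containing colour $1$ is assigned to at least $m-1$ vertices of $B$.
    We are free to give colour $1$ to any of them other than the top, and we choose one which lies in no member of $\cR$.
    To see that this is possible, suppose that $\cR\neq\emptyset$.
    Then $k$ is odd by (S4).
    The $\binom{k}{2}$ edges of $B$ are covered by $k$ matchings, each having at most $(k-1)/2$ edges in $B$, so $M_1$ has exactly $(k-1)/2$ edges in $B$.
    By (P), at most one vertex of $B$ lies in a member of $\cR$.
    As $m-1\geq 3$, a suitable vertex exists.

    The result is a proper colouring of $G$, so no pair in any $\cK_a$ is monochromatic.
    Every larger member of $\cK_a$ belongs to $\cW$, and so it has two vertices coloured from disjoint palettes.
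    Finally, no vertex of colour $1$ lies in a member of $\cR$.
    We have found a good colouring of $V$, contrary to the choice of the system.
\end{proof}

\section{Future Work}
\label{sec: future}

Conjecture~\ref{conjecture: even} remains open for even $k\geq 6$ when the edges are large compared to $k$.
Our argument depends on $r$ through the sunflower bound $d$, which is needed both in Lemma~\ref{Lemma: Blocks} and in the application of Lemma~\ref{Lemma: Split}.
A natural next step would be to remove this dependence.

\begin{problem}
    Can $k_0(r)$ in Theorem~\ref{Thm: Upper} be replaced by an absolute constant?
\end{problem}

Question~\ref{question: main} has a positive answer for $r=3$ and all $k\geq 2$ by \cite{grs}, and for every odd $r$ and all large $k$ by Theorem~\ref{Thm: Upper}.
This suggests the following corrected form of the question for odd uniformities.
The first case not covered by these results or by \cite{blazsik} is $r=5$ and $k=3$.

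\begin{conjecture}
    If $r\geq 3$ is odd and $k\geq 2$, then every $r$-uniform hypergraph $H$ with $\chi(H^{[1]})\leq k$ satisfies $\chi(H)\leq k$.
\end{conjecture}

Lastly, we made no attempt to minimize the order of $H^{(r)}_k$.

\begin{problem}
    For even $r\geq 4$ and odd $k\geq 3$, what is the least number of vertices in an $r$-uniform hypergraph $H$ with $\chi(H^{[1]})=k$ and $\chi(H)=k+1$?
\end{problem}

\end{document}
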